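\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\w}{\omega}
\newcommand{\Dom}{\mathfrak{Dom}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The form spectrum without collapsing theory]{The spectrum of the Laplacian on forms without collapsing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article we give a short proof of a theorem of Charalambous and Lu: if the curvature of a complete noncompact manifold tends to zero at infinity, then the essential spectrum of its Laplacian on $k$-forms is a half-line or is empty. The earlier proofs rest on Cheeger-Fukaya-Gromov theory. We use instead one geodesic ray and the analyticity of the Fourier transform of a function supported in a half-space.

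The collapsing and noncollapsing cases are treated at once, and nothing is assumed about the cone at infinity. The proof applies to every Hermitian vector bundle over the manifold whose curvature also tends to zero.
\end{abstract}
\maketitle

\section{Introduction}

For a self-adjoint operator $H$ on a Hilbert space we write $\sigma(H)$ for its spectrum. Removing the isolated eigenvalues of finite multiplicity leaves a closed subset of $\R$, the essential spectrum $\ess(H)$. When $H$ is the Hodge Laplacian on the $k$-forms of a complete Riemannian manifold, this set will be denoted by $\ess(k,\Delta)$. All our manifolds are connected and have no boundary.

The essential spectrum can have gaps even if the curvature is bounded, both for functions \cite{Lott,SchoTr} and for forms \cite{ACP}. This article concerns manifolds which are \emph{asymptotically flat}, in the sense that the norm of the curvature tensor tends to zero at infinity. No rate of decay is prescribed, and the injectivity radius may tend to zero. Charalambous and Lu discovered that such manifolds have no gaps.

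\begin{thm}[\cite{CL1,CL2}]\label{thm1}
Suppose that $(M^n,g)$ is complete, noncompact and asymptotically flat, and let $0\leq k\leq n$. If $\ess(k,\Delta)$ is not empty, then $\ess(k,\Delta)=[\alpha_k,\infty)$ for some $\alpha_k\geq 0$.
\end{thm}

This was proved in \cite{CL1} when the cone at infinity has at most one singular point, and that restriction was removed in \cite{CL2}. Both articles capture the bottom of the essential spectrum on a sequence of large balls. They then use the collapsing theory of Cheeger, Fukaya and Gromov \cite{CFG,Fuk} to pass to balls which are almost Riemannian products, and transplant test forms from the products by means of a generalized Weyl criterion. Much of the work goes into the singular points of the collapsed limit. Even for flat manifolds, the proof in \cite{CL3} requires a detailed analysis of discrete groups of Euclidean motions.

We will give a proof which needs no description of the collapsed limit or of the local fundamental groups. It yields the following more general statement, where $I(x)$ is the injectivity radius at $x$ and
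\[
I_\infty=\limsup_{x\to\infty} I(x)\in[0,\infty].
\]

\begin{thm}\label{mainthm}
Suppose that $(M^n,g)$ is complete, noncompact and asymptotically flat. Let $E\to M$ be a Hermitian vector bundle of rank $d\geq 1$, with a metric connection $\n$ whose curvature tends to zero at infinity. Let $V$ be a continuous self-adjoint endomorphism of $E$ which tends to zero at infinity, and let $H$ be the Friedrichs extension of $\n^*\n+V$.

(i) If $I_\infty=\infty$, then $\ess(H)=[0,\infty)$.

(ii) If $I_\infty>0$, then $\ess(H)=[\alpha,\infty)$ for some $\alpha\geq 0$.

(iii) In every case, $\ess(H)$ is empty or equals $[\alpha,\infty)$ for some $\alpha\geq 0$.
\end{thm}

On $E=\Lambda^kT^*M\otimes\C$ the Weitzenb\"ock formula reads $\Delta=\n^*\n+\mathcal W_k$. Both $\mathcal W_k$ and the curvature of $E$ are bounded pointwise by a constant times the norm of the curvature tensor of $M$. Hence Theorem \ref{thm1} is a special case of {\it (iii)}. The three cases of \cite[Theorem 1.2]{CL1} follow from the corresponding cases above, because the centers of the minimal sequences considered there tend to infinity. The results of \cite{CL1,CL2} which assume only a bound on the Ricci curvature are separate theorems, and we do not discuss them.

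The idea is easiest to see when $M$ and $E$ are flat and $V=0$. Let $\w$ be a section supported in a ball $B_x(R)$, and let $u$ be its lift to $T_xM=\R^n$. Since $M$ is noncompact, a ray leaves $x$ in some direction $e$, and this forces $u$ to vanish on the half-space $\{v\cdot e>R\}$. The Fourier transform $\hat u$ therefore has a holomorphic extension in the direction $e$. If $\mu>0$ is not in the spectrum, then $\hat u$ vanishes near the sphere $|\xi|^2=\mu$. Every line through a point inside this sphere crosses it, so $\hat u$ vanishes inside the sphere as well. Thus $\w$ has no spectral component below $\mu$, and so there is no spectrum below $\mu$. On an asymptotically flat manifold we run the same argument on a limit of lifts at points $x_i\to\infty$. Collapsing enters only through a normalizing constant, the number of short geodesic loops at $x_i$.

The tools are classical. Pulling the metric back by the exponential map is the usual first step in collapsing theory \cite{Fuk}, and is also used in \cite{CL1}. Polynomial growth of the number of preimages plays a role in \cite[Section 4]{CL3}. Lemma \ref{lemLoc} is the IMS localization \cite{CFKS} over a Gromov cover, as in \cite[Section 6]{CL1}. The argument for Lemma \ref{lemRoe} comes from Roe's characterization of the sine function and its extensions \cite{Roe,HR,Str}, and Lemma \ref{lemHalf} is a standard uniqueness statement of Paley-Wiener type (see \cite{Gab} for related results). Studying the essential spectrum through limits at infinity \cite{LS}, and continuing analytically in one momentum variable \cite{Tho}, are familiar ideas for Schr\"odinger operators. What seems to be new is that the half-space provided by a ray can replace all of the structure theory. We prove each of the lemmas below, and use no result of \cite{CL1,CL2,CL3}.

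Sections \ref{S2} and \ref{S3} contain the Euclidean and the geometric lemmas, respectively. We combine them in Section \ref{S4}, and prove Theorem \ref{mainthm} in Section \ref{S5}. Throughout, $B_x(r)$ is an open geodesic ball in $M$, $B(r)$ is the open ball about the origin of $\R^n$, and $C$ denotes constants that depend only on $n$.

\section{Two Lemmas on the Fourier Transform}\label{S2}

We consider measurable functions $u:\R^n\to\C^d$ such that, for some constant $K$,
\begin{equation}\label{growth}
\int_{B(r)}|u|^2\leq K r^n\qquad\text{for all } r\geq 1.
\end{equation}
The Cauchy-Schwarz inequality on dyadic annuli gives
\begin{equation}\label{temp}
\int_{\R^n}|u(v)|\,(1+|v|)^{-n-1}\,dv\leq C\sqrt K .
\end{equation}
In particular $u$ is a tempered distribution. We take its Fourier transform $\hat u$ with the kernel $e^{-\sqrt{-1}\,\xi\cdot v}$, so that the Euclidean Laplacian $\Delta_o=-\sum_j\partial_j^2$ becomes multiplication by $|\xi|^2$.

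\begin{lem}\label{lemRoe}
Let $\lambda\in\R$ and $c>0$. Suppose that $u_0,u_1,u_2,\ldots$ satisfy \eqref{growth} with the same $K$, and that
\[
(\Delta_o-\lambda)u_m=c\,u_{m-1}\qquad\text{for all } m\geq1
\]
in the sense of distributions. Then $\hat u_0$ vanishes on the open set
\[
U=\{\xi \mid \lambda-c<|\xi|^2<\lambda+c\}.
\]
\end{lem}

\begin{proof}
Set $p(\xi)=(|\xi|^2-\lambda)/c$, so that $\hat u_0=p^m\hat u_m$. Let $\psi\in\mathcal C_o^\infty(U)$. On the support of $\psi$ we have $|p|\leq q$ for some $0<q<1$, and so the derivatives of order $l$ of $p^m\psi$ are $O(m^lq^m)$ as $m\to\infty$. Thus $p^m\psi$ tends to zero in the Schwartz space, and so does its Fourier transform. Since \eqref{temp} holds for $u_m$ uniformly in $m$, we obtain $\hat u_0(\psi)=\hat u_m(p^m\psi)\to0$.
\end{proof}

From now on $e$ is a fixed unit vector of $\R^n$.

\begin{lem}\label{lemHalf}
Let $R,\mu>0$. Suppose that $u$ satisfies \eqref{growth} and vanishes on the half-space $\{v\cdot e>R\}$. If $\hat u$ vanishes in a neighborhood of the sphere $\{|\xi|^2=\mu\}$, then it vanishes on the ball $\{|\xi|^2<\mu\}$.
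\end{lem}

\begin{proof}
Assume first that $u$ is integrable, and fix $\xi$ in the ball. By the assumption on the support of $u$, the function
\[
F(z)=\int_{\R^n}e^{-\sqrt{-1}\,(\xi+ze)\cdot v}\,u(v)\,dv
\]
is continuous for $\mathrm{Im}\,z\geq0$ and holomorphic for $\mathrm{Im}\,z>0$. For real $z$ it equals $\hat u(\xi+ze)$. The line $\xi+\R e$ meets the sphere, so $F$ vanishes on an interval of the real axis. By the Schwarz reflection principle and the identity theorem, $F\equiv0$. In particular $\hat u(\xi)=F(0)=0$.

In general, choose a Schwartz function $\theta$ with $\theta(0)=1$ and with $\hat\theta$ supported in $B(1)$. By \eqref{temp}, the function $u_\eps(v)=\theta(\eps v)u(v)$ is integrable. Its Fourier transform is supported within distance $\eps$ of the support of $\hat u$. The first case therefore applies to $u_\eps$ for small $\eps>0$, and $u_\eps\to u$ as tempered distributions when $\eps\to0$.
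\end{proof}

\section{The Exponential Map at Infinity}\label{S3}

For the rest of the article $M$ and $E$ are as in Theorem \ref{mainthm}. Let $x_i\to\infty$ be any sequence in $M$. As $M$ is complete and noncompact, a ray leaves each $x_i$. We identify $T_{x_i}M$ isometrically with $\R^n$ so that the initial velocity of this ray is $e$, and we set
\[
\pi_i=\exp_{x_i}:\R^n\to M,\qquad g_i=\pi_i^*g.
\]
Thus $d(x_i,\pi_i(te))=t$ for all $t\geq0$. We trivialize $\pi_i^*E$ by parallel transport of a unitary basis of $E_{x_i}$ along the lines through the origin. Sections of $\pi_i^*E$ are then functions $\R^n\to\C^d$, and the pulled back connection has the form $D_i=D+A_i$, where $D$ is the ordinary derivative and $A_i$ is a matrix-valued $1$-form.

\begin{lem}\label{lemExp}
Uniformly on each ball $B(r)$, the tensors $g_i$ converge to the Euclidean metric and $A_i\to0$. In particular, $\pi_i:(B(r),g_i)\to M$ is a local isometry for large $i$.
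\end{lem}

\begin{proof}
The curvatures of $M$ and $E$ on $B_{x_i}(r)$ are bounded by numbers $\eps_i\to0$. Let $|v|<r$ and $|w|=1$. In a parallel frame along $\pi_i(tv)$, $0\leq t\leq 1$, the Jacobi field $J(t)=(d\pi_i)_{tv}(tw)$ satisfies
\[
J(0)=0,\qquad J'(0)=w,\qquad |J''|\leq\eps_ir^2|J|.
\]
Hence $|J(t)-tw|\leq\eps_ir^2\max|J|$. Once $\eps_ir^2\leq1/2$, this gives $\max|J|\leq2$ and $|J(1)-w|\leq2\eps_ir^2$, which proves the claim about $g_i$.

Since $A_i$ vanishes on the radial vector field, it is recovered from the curvature $F_i$ of $D_i$ by the usual formula
\[
(A_i)_v(w)=\int_0^1(F_i)_{tv}(tv,w)\,dt .
\]
Here $F_i$ is the pull-back of the curvature of $E$, so $|A_i|\leq Cr\eps_i$ on $B(r)$ for large $i$.
\end{proof}

The ray gives us the half-space.

\begin{lem}\label{lemRay}
For every $v\in\R^n$ we have $\liminf_{i\to\infty}d(x_i,\pi_i(v))\geq v\cdot e$.
\end{lem}

\begin{proof}
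Fix $t>0$. Applying Lemma \ref{lemExp} to the segment from $v$ to $te$, we get
\[
d(x_i,\pi_i(v))\geq t-d(\pi_i(v),\pi_i(te))\geq t-|te-v|-o(1)
\]
as $i\to\infty$. Finally, $t-|te-v|\to v\cdot e$ as $t\to\infty$.
\end{proof}

The maps $\pi_i$ may be far from injective. We count their preimages by
\[
N_i(y,r)=\#\{v\in B(r)\mid\pi_i(v)=y\},\qquad N_i=N_i(x_i,1).
\]
Thus $N_i$ is the number of geodesic loops $[0,1]\to M$ based at $x_i$ of length less than $1$, including the constant loop. For large $i$ the map $\pi_i$ is a local diffeomorphism on $B(2)$, and so $1\leq N_i<\infty$.

\begin{lem}\label{lemCount}
Fix $r\geq1$. For all sufficiently large $i$,
\begin{enumerate}
\item[(a)] $N_i(y,3r)\geq N_i$ for every $y\in B_{x_i}(r)$;
\item[(b)] $N_i(y,r)\leq Cr^nN_i$ for every $y\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $i$ so large that $g_i$-lengths and Euclidean lengths differ at most by a factor $2$ on $B(10r)$. Points outside $B_{x_i}(r)$ have no preimage in $B(r)$, so we may assume that $y$ is joined to $x_i$ by a path of length less than $r$. This path can be lifted starting from any preimage in $B(r)$ of either endpoint, because the lift has Euclidean length less than $2r$ and cannot leave $B(3r)$. By uniqueness of lifts, distinct starting points give distinct endpoints. Therefore
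\[
N_i(x_i,r)\leq N_i(y,3r)\qquad\text{and}\qquad N_i(y,r)\leq N_i(x_i,3r).
\]
The first inequality proves (a).

By the second inequality, for (b) it is enough to bound $N_i(x_i,3r)$. Divide $B(3r)$ into at most $Cr^n$ sets of Euclidean diameter less than $1/2$. Let $w_1,\ldots,w_s$ be distinct preimages of $x_i$ in one of these sets. In $(B(10r),g_i)$ the closed ball of radius $1$ about $w_1$ is compact, since it lies in $B(5r)$. Hence $w_1$ is joined to each $w_j$ by a minimizing $g_i$-geodesic $\gamma_j:[0,1]\to B(10r)$ of length less than $1$. The vectors $\gamma_j'(0)$ are distinct and $(d\pi_i)_{w_1}$ is injective. The curves $\pi_i\circ\gamma_j$ are therefore distinct geodesic loops at $x_i$ of length less than $1$, and so $s\leq N_i$.
\end{proof}

\section{Localizing and Lifting Sections}\label{S4}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(M,E)$. Let $W$ be the form domain of $H$, that is, the closure of the smooth compactly supported sections in the norm $(\|\w\|^2+\|\n\w\|^2)^{1/2}$.

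Since $V$ tends to zero at infinity, Rellich's theorem shows that $V:W\to L^2$ is compact. So $V(\n^*\n+1)^{-1}$ is compact, and Weyl's theorem on relatively compact perturbations \cite[Section XIII.4]{RS} gives $\ess(H)=\ess(\n^*\n)$. \emph{From now on we therefore assume that $V=0$.} Then $H\geq0$ and $\|\n\w\|=\|H^{1/2}\w\|$ on $W$. By the spectral theorem, every Borel function $f$ with $|f|\leq1$ satisfies $f(H)W\subset W$ and
\begin{equation}\label{contr}
\|f(H)\w\|\leq\|\w\|,\qquad\|\n f(H)\w\|\leq\|\n\w\|.
\end{equation}

We first show that the essential spectrum produces sections of low energy on balls of a fixed radius.

\begin{lem}\label{lemLoc}
Let $\alpha\in\ess(H)$ and $\beta>\alpha$. Then there exist $R\geq1$, points $x_i\to\infty$, and sections $\w_i\in W$ vanishing outside $B_{x_i}(R)$ such that
\[
\|\w_i\|=1\qquad\text{and}\qquad\|\n\w_i\|^2\leq\beta.
\]
\end{lem}

\begin{proof}
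Choose $L\geq1$ with $\alpha+9^nL^{-2}<\beta$, and a maximal family of points $y_1,y_2,\ldots$ in $M$ whose mutual distances are at least $L$. Note that $y_j\to\infty$. By Lemma \ref{lemExp}, for all $x$ outside some compact set the map $\exp_x$ is $2$-Lipschitz on the closed ball of radius $2L$. The points $y_j$ with $d(x,y_j)\leq2L$ then have preimages in this ball at mutual distances at least $L/2$. Comparing Euclidean volumes, we see that there are at most $9^n$ of them.

Set
\[
\varphi_j(x)=\max\{2-d(x,y_j)/L,\,0\},\qquad\rho_j=\varphi_j\Big(\sum_l\varphi_l^2\Big)^{-1/2}.
\]
By maximality, $\sum_l\varphi_l^2\geq1$. Hence the function $\Theta=\sum_j|\n\rho_j|^2$ is at most $\sum_j|\n\varphi_j|^2$ almost everywhere. It is thus bounded, and at most $9^nL^{-2}$ outside a compact set.

The classical Weyl criterion gives unit vectors $\psi_m\in\Dom(H)$ which tend to zero weakly and satisfy $\|(H-\alpha)\psi_m\|\to0$. Then $\|\n\psi_m\|^2\to\alpha$, and by Rellich's theorem $\psi_m\to0$ in $L^2$ on compact sets. Since $\sum_j\rho_j^2=1$ and $\sum_j\rho_j\n\rho_j=0$, we have
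\[
\sum_j\|\n(\rho_j\psi_m)\|^2=\|\n\psi_m\|^2+\int_M\Theta\,|\psi_m|^2\leq\alpha+9^nL^{-2}+o(1)
\]
as $m\to\infty$. On the other hand, $\sum_{j>i}\|\rho_j\psi_m\|^2\to1$ for each fixed $i$. So for each $i$ we can find $m$ and $j>i$ with
\[
\|\n(\rho_j\psi_m)\|^2<\beta\,\|\rho_j\psi_m\|^2.
\]
We take $x_i=y_j$, $\w_i=\rho_j\psi_m/\|\rho_j\psi_m\|$ and $R=2L$.
\end{proof}

Now let $x_i\to\infty$ be any sequence, and use the notation of Section \ref{S3}. Given sections $\eta_i\in W$, we define their \emph{normalized lifts} by
\[
\tilde\eta_i=N_i^{-1/2}\,\pi_i^*\eta_i .
\]
On each fixed ball of $\R^n$ these are well-defined $\C^d$-valued functions for large $i$. We write $\tilde\eta_i\to u$ if on each ball they converge to $u$ strongly in $L^2$ and weakly in $W^{1,2}$. The spectral projection of $H$ on a Borel set $S$ is denoted by $\one_S(H)$.

\begin{prop}\label{propLift}
Let $\eta_i\in W$ satisfy $\|\eta_i\|\leq1$ and $\sup_i\|\n\eta_i\|<\infty$. Then $\tilde\eta_i\to u$ along a subsequence. Every such limit $u$ satisfies \eqref{growth} with $K$ depending only on $n$, and has the following properties, where $R\geq1$.
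\begin{enumerate}
\item If $\inf_i\|\eta_i\|_{L^2(B_{x_i}(R))}>0$, then $u\neq0$.
\item If each $\eta_i$ vanishes outside $B_{x_i}(R)$, then $u=0$ on $\{v\cdot e>R\}$.
\item If $S\subset\R$ is closed and $\one_S(H)\eta_i=\eta_i$ for all $i$, then $\hat u$ is supported in $\{\xi\mid|\xi|^2\in S\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $r\geq1$. For large $i$ the map $\pi_i$ is a local isometry on $(B(r),g_i)$, and the change of variables formula gives
\begin{equation}\label{area}
\begin{split}
\int_{B(r)}|\tilde\eta_i|^2\,d\mathrm{vol}_{g_i}&=\int_M\frac{N_i(y,r)}{N_i}\,|\eta_i(y)|^2\,d\mathrm{vol}_g(y),\\
\int_{B(r)}|D_i\tilde\eta_i|_{g_i}^2\,d\mathrm{vol}_{g_i}&=\int_M\frac{N_i(y,r)}{N_i}\,|\n\eta_i(y)|^2\,d\mathrm{vol}_g(y).
\end{split}
\end{equation}
By Lemma \ref{lemCount}(b), these integrals are at most $Cr^n$ and $Cr^n\|\n\eta_i\|^2$, respectively. By Lemma \ref{lemExp}, the $\tilde\eta_i$ are therefore bounded in the Euclidean space $W^{1,2}(B(r))$. Rellich's theorem and a diagonal argument give a convergent subsequence, and any limit satisfies \eqref{growth} with $K=C$.

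Using \eqref{area} with $r=3R$ together with Lemma \ref{lemCount}(a), we obtain
\[
\int_{B(3R)}|u|^2\geq\inf_i\int_{B_{x_i}(R)}|\eta_i|^2,
\]
which proves (1).

If $v\cdot e>R$, then $\pi_i(v)\notin B_{x_i}(R)$ for large $i$, by Lemma \ref{lemRay}. Under the assumption of (2) the $\tilde\eta_i$ thus tend to zero pointwise on this half-space, and (2) follows.

To prove (3), let $\lambda\notin S$ and choose $c>0$ such that $(\lambda-c,\lambda+c)$ does not meet $S$. Define $f(t)=c/(t-\lambda)$ for $t\in S$ and $f(t)=0$ otherwise, and set $\eta_{i,m}=f(H)^m\eta_i$ for $m\geq0$. For $m\geq1$ these sections belong to $\Dom(H)$ and satisfy
\begin{equation}\label{chain}
(H-\lambda)\eta_{i,m}=c\,\eta_{i,m-1}.
\end{equation}
Since $|f|\leq1$, \eqref{contr} shows that the first paragraph applies to $\{\eta_{i,m}\}_i$ for each $m$. After passing to a further diagonal subsequence, we have $\tilde\eta_{i,m}\to u_m$ for all $m$. Here $u_0=u$, and all the $u_m$ satisfy \eqref{growth} with the same constant.

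The differential equation \eqref{chain} is local, so it pulls back under a local isometry. Hence for $\psi\in\mathcal C_o^\infty(\R^n,\C^d)$ and large $i$,
\[
\int_{\R^n}\langle D_i\tilde\eta_{i,m},D_i\psi\rangle_{g_i}\,d\mathrm{vol}_{g_i}
=\int_{\R^n}\langle\lambda\,\tilde\eta_{i,m}+c\,\tilde\eta_{i,m-1},\psi\rangle\,d\mathrm{vol}_{g_i}.
\]
No derivatives of $g_i$ or $A_i$ appear here. By Lemma \ref{lemExp} and weak convergence in $W^{1,2}$ we may let $i\to\infty$, and we get $(\Delta_o-\lambda)u_m=c\,u_{m-1}$. Lemma \ref{lemRoe} now shows that $\hat u$ vanishes in a neighborhood of $\{|\xi|^2=\lambda\}$. Since $\lambda\notin S$ was arbitrary, this proves (3).
\end{proof}

\section{The Absence of Spectral Gaps}\label{S5}

\begin{proof}[Proof of Theorem \ref{mainthm}, Case (iii)]
Assume that $\ess(H)$ is not empty, and let $\alpha\geq0$ be its minimum. It suffices to show that $(\alpha,\infty)\subset\sigma(H)$. Indeed, no point of this interval is then isolated in the spectrum, and so $\ess(H)=[\alpha,\infty)$.

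Suppose that some $\mu>\alpha$ does not belong to $\sigma(H)$. Then $\sigma(H)$ is the disjoint union of the closed sets
\[
S^-=\sigma(H)\cap[0,\mu)\qquad\text{and}\qquad S^+=\sigma(H)\cap(\mu,\infty).
\]
Fix $\beta\in(\alpha,\mu)$, take $R$, $x_i$ and $\w_i$ from Lemma \ref{lemLoc}, and write
\[
\w_i=\w_i^-+\w_i^+,\qquad\w_i^\pm=\one_{S^\pm}(H)\,\w_i.
\]
By the spectral theorem, $\mu\|\w_i^+\|^2\leq\|\n\w_i\|^2\leq\beta$. As $\w_i$ has norm one and vanishes outside $B_{x_i}(R)$, it follows that
\begin{equation}\label{low}
\|\w_i^-\|_{L^2(B_{x_i}(R))}\geq(\w_i^-,\w_i)=\|\w_i^-\|^2\geq1-\frac\beta\mu>0.
\end{equation}

By \eqref{contr}, Proposition \ref{propLift} applies to $\w_i^-$, $\w_i^+$ and $\w_i$. Along a subsequence we have $\tilde\w_i^\pm\to u^\pm$, and hence $\tilde\w_i\to u=u^-+u^+$. By part (3) of the proposition, $\hat u^\pm$ is supported in $\{|\xi|^2\in S^\pm\}$. Therefore $\hat u$ vanishes near the sphere $\{|\xi|^2=\mu\}$, and coincides with $\hat u^-$ on the ball $\{|\xi|^2<\mu\}$. By part (2), $u$ vanishes on $\{v\cdot e>R\}$. Lemma \ref{lemHalf} now implies that $\hat u^-$ vanishes on the ball, which contains its support. Thus $u^-=0$. However, $u^-\neq0$ by \eqref{low} and part (1). This contradiction completes the proof.
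\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, Cases (i), (ii)]
Let $0<r<I_\infty$, and choose $x_i\to\infty$ with $I(x_i)>r$. By rescaling a fixed function, we find a nonzero $\psi\in\mathcal C_o^\infty(B(r),\C^d)$ such that
\[
\int_{\R^n}|D\psi|^2\leq Cr^{-2}\int_{\R^n}|\psi|^2.
\]
Since $\pi_i$ maps $B(r)$ diffeomorphically onto $B_{x_i}(r)$, we can push $\psi$ forward and normalize it to get a section $\psi_i$ of norm one supported in $B_{x_i}(r)$. Then $\psi_i\to0$ weakly, and $\limsup_i\|\n\psi_i\|^2\leq Cr^{-2}$ by Lemma \ref{lemExp}.

If an interval $[0,t]$ does not meet $\ess(H)$, then $\one_{[0,t]}(H)$ has finite rank. In that case $\|\one_{[0,t]}(H)\psi_i\|\to0$, and so $t\leq\liminf_i\|\n\psi_i\|^2\leq Cr^{-2}$. It follows that $\ess(H)$ is not empty and that its minimum satisfies $\alpha\leq Cr^{-2}$. Together with Case {\it (iii)} this proves Case {\it (ii)}. When $I_\infty=\infty$ we let $r\to\infty$ and obtain $\alpha=0$, which is Case {\it (i)}.
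\end{proof}

\begin{remark}
Suppose that $M$ and $E$ are flat and $V=0$. Then Section \ref{S3} and Proposition \ref{propLift} also hold for a constant sequence $x_i=x$. In the proof of Case (iii) we may thus take $\alpha=\min\sigma(H)$, and replace the $\w_i$ by a single compactly supported section of norm one with $\|\n\w\|^2\leq\beta$. This gives $\sigma(H)=\ess(H)=[\alpha,\infty)$, which for $k$-forms is \cite[Theorem 1.1]{CL3}.
\end{remark}

\begin{remark}
The constant $\alpha$ in Case (ii) can be positive, as it is for $2$-forms on the product of $\R$ with the Hantzsche-Wendt manifold \cite[Section 4]{CL1}. The collapsing analysis of \cite{CL1,CL2} also expresses $\alpha_k$ through the eigenvalues of almost flat fibers. Our argument shows that the essential spectrum is connected without producing such a formula.
\end{remark}

\end{document}
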